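\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\Bm}{\boldsymbol{m}}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
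\DeclareMathOperator{\ran}{ran}
\allowdisplaybreaks

\title{Global well-posedness of Darcy--Boussinesq convection in porous media with a degenerate diffusion tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider buoyancy-driven Darcy flow, that is, the incompressible porous media equation, with a constant diffusion tensor that may vanish in one direction. In every dimension $d\geq2$, on the whole space and on any torus, we prove that smooth data of arbitrary size generate global smooth solutions as soon as the tensor has rank at least $d-1$. This includes the three-dimensional equation with only horizontal diffusion. When the direction without diffusion is that of gravity, we also show that bounded weak solutions are unique, depend on their data in a Lipschitz way in $H^{-1}$, and are reached at the optimal rate as the vertical diffusivity vanishes. The proofs rest on an $L^\infty$-bound for the velocity that requires no regularity of the concentration. Together with a recent blow-up theorem for the non-diffusive equation, the results identify all constant tensors that prevent singularities in two dimensions, and do the same in three dimensions except for one ray of rank-one tensors.
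\end{abstract}

\section{Introduction}

Density differences in a saturated porous medium drive convection in aquifers, geothermal reservoirs and carbon storage sites \cite{NB}. The standard model couples Darcy's law to an advection--diffusion equation for the temperature or the concentration. If diffusion acts in all directions, its solutions are globally regular in two and three dimensions \cite{Fabrie,LT}; see \cite{CCGO} for isotropic fractional diffusion.

Without diffusion, the model is known as the incompressible porous media (IPM) equation, and the picture is very different. Smooth solutions exist for a short time \cite{CGO}, but they can become singular. This was shown with a source term in \cite{CMZ,ABC}, and recently without a source by Zheng \cite{Zheng} and Dai \cite{Dai}. Bounded weak solutions are not unique \cite{CFG}, in particular when they start from a heavy fluid lying above a light one \cite{Sz}. The non-uniqueness extends to a large class of active scalar equations whose velocity is given by an even Fourier multiplier \cite{Sh}.

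It is therefore natural to ask in how many directions diffusion has to act in order to exclude these phenomena. The question also has a physical side. Effective diffusivities of porous materials are often strongly anisotropic, and in the slender fingers produced by a gravitational instability it is the horizontal diffusion that dominates \cite{Wooding,MO}.

The results closest to this question concern the plane. Wu, Xu and Ye \cite{WXY} studied global regularity for the surface quasi-geostrophic equation with dissipation in one direction. Ye \cite{Ye} proved global regularity for that equation and for the planar IPM equation with fractional dissipation of suitable orders in both coordinate directions. Paicu and Zhu \cite{PZ} obtained global existence and decay for the planar IPM equation with vertical diffusion, for small data in $H^2$ that are odd and localized in the vertical variable. Related results for the anisotropic Boussinesq system can be found in \cite{DP,LLT}. To our knowledge, global regularity for large data was open for the three-dimensional IPM equation with any degenerate diffusion tensor, and uniqueness of bounded solutions was open for such tensors in every dimension.

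In this paper we settle the regularity problem for all constant tensors of rank at least $d-1$, in every dimension $d\geq 2$ and for every orientation relative to gravity. Solutions are global, and their Sobolev norms grow at most exponentially (Theorem \ref{thm-regular}). For horizontal diffusion we prove more: the equation is well posed for merely bounded data, including unstable sharp interfaces, and uniqueness holds among all bounded distributional solutions, with no energy or entropy condition (Theorem \ref{thm-bounded}). The underlying stability estimate fails for every other degenerate direction (Proposition \ref{prop-direction}). The theorem of \cite{Zheng} shows that the rank condition cannot be weakened in general (Corollary \ref{cor-class}). In dimensions two and three, one case is left undecided: three-dimensional flow with diffusion in a single distinguished direction, which is the vertical one if the permeability is isotropic.

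Two observations drive the analysis. First, apart from a local term, every derivative of the velocity can be written as a derivative in the diffusive directions of singular integrals of the concentration. Trading derivatives by incompressibility is classical for anisotropic fluids \cite{CDGG}, and the planar form of our splitting appears in \cite{PZ}. Estimating the singular integrals by a logarithmic Sobolev inequality, however, puts the square of a logarithm into the energy inequality, which is too much for Gronwall's lemma. In \cite{Ye} this loss is absorbed by dissipation in the second direction. Our second observation is that the logarithm can be avoided altogether. Because the Darcy multiplier is even, the same exchange of derivatives works in $L^\infty$ inside Duhamel's formula. The velocity then solves a linear Volterra equation and is bounded at positive times, although the concentration need not gain any regularity in the degenerate direction. For uniqueness we combine this bound with an energy estimate in $H^{-1}$, a technique used for other transport problems in \cite{LLT,AB}.

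Section 2 describes the model and reduces it to a normal form. The velocity bound is proved in Section 3, and global regularity in Section 4. Section 5 treats bounded data and the limit of vanishing vertical diffusivity. Section 6 examines the necessity of the hypotheses, and Section 7 contains final comments. The multiplier estimates are proved in the Appendix.

\section{Model Description}

Let $d\geq2$. The domain $\Omega$ is either $\R^d$ or a torus $\R^d/\mathbb{L}$, where $\mathbb{L}$ is an arbitrary lattice.

\subsection{The model with anisotropic diffusion}
The velocity $\Bu$, the pressure $P$ and the concentration $\phi$ satisfy
\begin{equation}\label{model}
\left\{\begin{aligned}
&\Bu=-K(\nabla P+\phi\Bg),\\
&\nabla\cdot\Bu=0,\\
&\partial_t\phi+\Bu\cdot\nabla\phi-\nabla\cdot(D\nabla\phi)=0,
\end{aligned}\right.\qquad\text{in }\Omega\times(0,T),
\end{equation}
with $\phi|_{t=0}=\phi_0$. The constant vector $\Bg\neq0$ defines the vertical direction. The permeability $K$ and the diffusion tensor $D$ are constant symmetric matrices, with $K$ positive definite and $D$ positive semidefinite. We speak of \emph{horizontal diffusion} when $\ker D=\R\Bg$.

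Eliminating the pressure gives $\widehat{\Bu}(k)=\Bm(k)\widehat\phi(k)$ for $k\neq0$, where
\begin{equation}\label{symbol}
\Bm(k)=-K\Bg+\frac{k\cdot K\Bg}{k\cdot Kk}\,Kk.
\end{equation}
Note that $\Bm(k)=0$ exactly when $k$ is parallel to $\Bg$.

\subsection{Normalization of the diffusion tensor and the reduced system}
Suppose that $\rank D\geq d-1$. Choose orthonormal coordinates in which $D$ is diagonal, with entries $D_1\geq\dots\geq D_d\geq0$, and set
\[
Q=\operatorname{diag}\big(D_1^{-1/2},\dots,D_{d-1}^{-1/2},D_{d-1}^{-1/2}\big).
\]
The substitution $x\mapsto Qx$, $\Bu\mapsto Q\Bu$ preserves the form of \eqref{model} and the class of domains. It replaces $K$, $\Bg$ and $D$ by $QKQ$, $Q^{-1}\Bg$ and $\operatorname{diag}(1,\dots,1,\varepsilon)$, where $\varepsilon=D_d/D_{d-1}\in[0,1]$.

We write $x=(x',x_d)$ and $k=(\xi,\eta)$ with $x',\xi\in\R^{d-1}$. The gradient and the Laplacian in $x'$ are denoted by $\nabla'$ and $\Delta'$, and
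\[
\Le:=\Delta'+\varepsilon\partial_d^2 .
\]
Let $\Sy$ be the set of real functions $\sigma\in C^\infty(\R^d\setminus\{0\})$ that are even and homogeneous of degree zero. For $\sigma\in\Sy$ we put
\[
\sigma(0):=\sigma(\Be_d),\qquad \widetilde\sigma:=\sigma-\sigma(\Be_d),
\]
and denote by $\sigma(\partial)$ the Fourier multiplier with symbol $\sigma$. It is bounded on $L^q(\Omega)$ for $1<q<\infty$. The value at $k=0$ matters only on the torus. There it fixes the mean velocity, which is constant in time and can be changed by passing to a moving frame.

The problem has now become
\begin{equation}\label{reduced}
\partial_t\phi+\nabla\cdot(\Bu\phi)=\Le\phi,\qquad \Bu=\Bm(\partial)\phi,\qquad \phi|_{t=0}=\phi_0.
\end{equation}
In Sections 3--5 we assume only that
\begin{equation}\label{assumption}
\varepsilon\in[0,1],\qquad \Bm\in\Sy^d,\qquad k\cdot\Bm(k)=0.
\end{equation}
The results therefore apply to every incompressible active scalar with a smooth even symbol of order zero. An important role is played by the vector
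\[
\Bb:=\Bm(\Be_d).
\]
By \eqref{assumption} we have $b_d=0$, so $\Bb\cdot\nabla$ involves only derivatives in $x'$. For the Darcy law with $\rank D=d-1$, the condition $\Bb=0$ means precisely that the diffusion is horizontal.

\section{Boundedness of the Velocity}

\subsection{Preliminaries}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. We set $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_2$ and
\[
Y:=L^2(\Omega)\cap L^\infty(\Omega),\qquad \|f\|_Y:=\|f\|_2+\|f\|_\infty .
\]
The indices $i,j$ run from $1$ to $d$, the index $\alpha$ runs from $1$ to $d-1$, and these indices are summed when repeated. Constants $C$ depend only on $\Omega$, $\Bm$ and the quantities shown as subscripts. They never depend on $\varepsilon$.

By Lemma \ref{lem-division}, there are symbols $m^\alpha_{ij}\in\Sy$ with $k_i\widetilde m_j(k)=\xi_\alpha m^\alpha_{ij}(k)$. Hence $\Bu=\Bb\phi+\widetilde{\Bm}(\partial)\phi$ satisfies
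\begin{equation}\label{structure}
\partial_iu_j=b_j\partial_i\phi+\partial_\alpha B^\alpha_{ij},\qquad B^\alpha_{ij}:=m^\alpha_{ij}(\partial)\phi .
\end{equation}
The same identity gives $(1+|k|)|\widetilde{\Bm}(k)|\leq C(1+|\xi|)$, and therefore
\begin{equation}\label{gain}
\|\widetilde{\Bm}(\partial)f\|_{H^{n+1}}\leq C\big(\|f\|_{H^n}+\|\nabla'f\|_{H^n}\big),\qquad n=-1,0.
\end{equation}

\begin{definition}\label{def-weak}
Let $\phi_0\in Y$. A function $\phi\in L^\infty(0,T;L^2(\Omega))\cap L^\infty(\Omega\times(0,T))$ is a \emph{weak solution} of \eqref{reduced} on $[0,T]$ if, with $\Bu=\Bm(\partial)\phi$,
\[
\int_0^T\!\!\int_\Omega\phi\,(\partial_t\zeta+\Bu\cdot\nabla\zeta+\Le\zeta)\dd x\dd t+(\phi_0,\zeta(0))=0,
\quad\forall\,\zeta\in C_c^\infty(\Omega\times[0,T)).
\]
A weak solution is \emph{global} if it is one for every $T>0$.
\end{definition}

A weak solution satisfies $\Bu\phi\in L^\infty(0,T;L^2)$ and $\partial_t\phi\in L^\infty(0,T;H^{-2})$. We always take the representative that is weakly continuous in $L^2$. A bound on $\|\phi(t)\|_Y$ for almost every $t$ then holds for every $t$.

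\subsection{Estimates in $L^\infty$}
For $M\geq1$, define
\[
A_M(t):=M\log\Big(e+M+\frac1t\Big),\qquad \Gamma_M(t):=(1+M^2t)\log^2(e+M).
\]
Splitting the integral at the time $M^{-2}$, one finds
\begin{equation}\label{integral}
\int_0^tA_M(\tau)^2\dd\tau\leq C\,\Gamma_M(t).
\end{equation}
All the estimates of Sections 4 and 5 are based on the next theorem.

\begin{theorem}\label{thm-velocity}
Let $\phi$ be a weak solution of \eqref{reduced} on $[0,T]$ with $\sup_t\|\phi(t)\|_Y\leq M$, where $M\geq1$. Then, for every $\sigma\in\Sy$,
\begin{equation}\label{velocity}
\|\sigma(\partial)\phi(t)\|_\infty\leq C_\sigma A_M(t),\quad\forall\,t\in(0,T].
\end{equation}
In particular, $\Bu(t)$ and the functions $B^\alpha_{ij}(t)$ are bounded by $CA_M(t)$.
\end{theorem}

\begin{proof}
Taking the Fourier transform of \eqref{reduced} and integrating in time, we get
\[
\phi(t)=e^{t\Le}\phi_0-\int_0^te^{(t-\tau)\Le}\partial_j(\phi u_j)(\tau)\dd\tau .
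\]
We apply $\widetilde\sigma(\partial)$ and use the identity $k_j\widetilde\sigma=\xi_\alpha\sigma_{j\alpha}$ of Lemma \ref{lem-division}. This gives
\begin{equation}\label{duhamel}
\sigma(\partial)\phi(t)=\sigma(\Be_d)\phi(t)+e^{t\Le}\widetilde\sigma(\partial)\phi_0+\mathcal T_\sigma\Bu(t)
\end{equation}
for every $t$, where
\[
\mathcal T_\sigma\Bw(t):=-\int_0^t\partial_\alpha e^{(t-\tau)\Le}\sigma_{j\alpha}(\partial)(\phi w_j)(\tau)\dd\tau .
\]
Here $\phi$ is regarded as a given coefficient, so $\mathcal T_\sigma$ is linear.

Put $\ell(t)=1+\log(1/t)$ for $0<t\leq1$. The substitution $\tau=rt$ shows that
\begin{equation}\label{abel}
\int_0^t\frac{\ell(\tau)}{\sqrt{t-\tau}}\dd\tau
=\sqrt t\int_0^1\frac{\ell(t)+\log(1/r)}{\sqrt{1-r}}\dd r\leq C\sqrt t\,\ell(t).
\end{equation}
Fix $t_0\in(0,1]$ and let $J=(0,\min\{t_0,T\}]$. For $Z=L^2$ or $Z=Y$, let $\mathcal X_Z$ be the Banach space of measurable functions on $\Omega\times J$ with finite norm $\operatorname{ess\,sup}_{t\in J}\|\Bw(t)\|_Z/\ell(t)$. By \eqref{kernel1} and \eqref{abel},
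\begin{equation}\label{contraction}
\|\mathcal T_\sigma\Bw(t)\|_Z\leq C_\sigma M\sqrt{t_0}\,\ell(t)\,\|\Bw\|_{\mathcal X_Z},\quad\forall\,t\in J,
\end{equation}
for both choices of $Z$.

Taking for $\sigma$ the components of $\Bm$, we can write \eqref{duhamel} as
\begin{equation}\label{volterra}
\Bu=\boldsymbol f+\mathcal T_{\Bm}\Bu,\qquad \boldsymbol f(t):=\Bb\phi(t)+e^{t\Le}\widetilde{\Bm}(\partial)\phi_0 .
\end{equation}
Estimate \eqref{kernel2} gives $\|\boldsymbol f\|_{\mathcal X_Y}\leq CM$. Choose $t_0=cM^{-2}$, with $c\in(0,1]$ so small that $\mathcal T_{\Bm}$ has norm at most $\frac12$ on both $\mathcal X_{L^2}$ and $\mathcal X_Y$. We know that $\Bu\in\mathcal X_{L^2}$, so \eqref{volterra} implies $\Bu=\sum_{n\geq0}\mathcal T_{\Bm}^n\boldsymbol f$. This series also converges in $\mathcal X_Y$, and thus $\|\Bu\|_{\mathcal X_Y}\leq CM$.

We return to \eqref{duhamel} with a general $\sigma$. By \eqref{kernel2} and \eqref{contraction},
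\[
\|\sigma(\partial)\phi(t)\|_\infty\leq C_\sigma M\ell(t),\quad\forall\,t\in J.
\]
For $t>t_0$, the same argument with the initial time $t-t_0$ gives the bound $C_\sigma M\ell(t_0)$. Since $M\ell(\min\{t,t_0\})\leq CA_M(t)$, this proves \eqref{velocity}.
\end{proof}

\begin{remark}
For $K=I$ and $\Bg=\Be_d$, the nontrivial identities in \eqref{structure} are $\partial_d\Bu'=\nabla'(u_d+\phi)$ and $\partial_du_d=-\nabla'\cdot\Bu'$. If moreover $\varepsilon=0$ and $\Omega$ is a rectangular torus, every bounded function of $x_d$ is a steady solution. Thus \eqref{velocity} cannot be deduced from a H\"older estimate for $\phi$.
\end{remark}

\section{Global Regularity}

In this section the vector $\Bb$ is arbitrary.

\begin{theorem}\label{thm-regular}
Assume \eqref{assumption}. Let $d<p<\infty$, $\phi_0\in H^1(\Omega)\cap W^{1,p}(\Omega)$ and $M=\max\{1,\|\phi_0\|_Y\}$. Then \eqref{reduced} has exactly one global weak solution in the class $L^\infty_{\rm loc}([0,\infty);H^1\cap W^{1,p})$. It satisfies
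\begin{equation}\label{gradient}
\|\nabla\phi(t)\|_q\leq e^{Cq^2\Gamma_M(t)}\|\nabla\phi_0\|_q,\quad\forall\,t\geq0,
\end{equation}
for every $q\in[2,\infty)$ such that $\nabla\phi_0\in L^q$. If $\phi_0\in H^s(\Omega)$ for an integer $s\geq\frac d2+1$, then
\begin{equation}\label{Hs}
\|\phi(t)\|_{H^s}\leq C_s\big(1+\|\phi_0\|_{H^s}\big)^{s^2}e^{C_s\Gamma_M(t)},\quad\forall\,t\geq0.
\end{equation}
In particular, if $\rank D\geq d-1$, every datum in $H^\infty=\bigcap_sH^s$ generates a global smooth solution of \eqref{model}.
\end{theorem}

For $\phi_0\in H^\infty$, the classical energy method (see \cite{CGO} and \cite[Chapter 3]{MB}), in which the diffusion is not needed, gives a unique maximal solution $\phi\in C([0,T^*);H^\infty)$. If $T^*<\infty$, its $H^s$-norm is unbounded for every $s>\frac d2+1$. We call it a \emph{smooth solution}. Since $\Bu$ is divergence free, it satisfies
\begin{equation}\label{basic}
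\|\phi(t)\|_\infty\leq\|\phi_0\|_\infty,\qquad
\|\phi(t)\|_2^2+2\int_0^t\big(\|\nabla'\phi\|_2^2+\varepsilon\|\partial_d\phi\|_2^2\big)\dd\tau=\|\phi_0\|_2^2 .
\end{equation}
Hence Theorem \ref{thm-velocity} applies with $M=\max\{1,\|\phi_0\|_Y\}$. We prove \eqref{gradient} and \eqref{Hs} for smooth solutions first.

\begin{lemma}[$L^q$-estimate for $\nabla\phi$]\label{lem-gradient}
Every smooth solution satisfies \eqref{gradient} on $[0,T^*)$ for all $q\in[2,\infty)$.
\end{lemma}

\begin{proof}
Let $\Bw=\nabla\phi$. Differentiating \eqref{reduced} and using \eqref{structure}, we obtain
\[
\partial_tw_i+\Bu\cdot\nabla w_i-\Le w_i=-(\partial_iu_j)w_j=-(\Bb\cdot\nabla\phi)w_i-(\partial_\alpha B^\alpha_{ij})w_j .
\]
Since $b_d=0$, the right-hand side equals $-(\partial_\alpha V^\alpha_{ij})w_j$ with $V^\alpha_{ij}=b_\alpha\delta_{ij}\phi+B^\alpha_{ij}$. By Theorem \ref{thm-velocity}, $|V^\alpha_{ij}|\leq CA_M(t)$. We multiply by $|\Bw|^{q-2}w_i$ and integrate by parts:
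\begin{align*}
\frac1q\frac{\mathrm d}{\mathrm dt}\|\Bw\|_q^q+\int_\Omega|\Bw|^{q-2}|\nabla'\Bw|^2\dd x
&\leq\int_\Omega V^\alpha_{ij}\,\partial_\alpha\big(|\Bw|^{q-2}w_iw_j\big)\dd x\\
&\leq CqA_M\int_\Omega|\Bw|^{q-1}|\nabla'\Bw|\dd x\\
&\leq\int_\Omega|\Bw|^{q-2}|\nabla'\Bw|^2\dd x+Cq^2A_M^2\|\Bw\|_q^q .
\end{align*}
Gronwall's lemma and \eqref{integral} give \eqref{gradient}.
\end{proof}

The constant in \eqref{gradient} deteriorates as $q\to\infty$, so this estimate does not control $\|\nabla\phi\|_\infty$. The next lemma shows that finite exponents suffice.

\begin{lemma}[$H^s$-estimate for $\phi$]\label{lem-Hs}
Every smooth solution satisfies \eqref{Hs} on $[0,T^*)$ for all integers $s\geq\frac d2+1$.
\end{lemma}

\begin{proof}
Set $X^2=\sum_{|\nu|=s}\|\partial^\nu\phi\|_2^2$ and $Z^2=\sum_{|\nu|=s}\|\nabla'\partial^\nu\phi\|_2^2$. The Leibniz rule and $\nabla\cdot\Bu=0$ give
\begin{equation}\label{Hs-1}
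\frac12\frac{\mathrm d}{\mathrm dt}X^2+Z^2\leq-\sum_{|\nu|=s}\ \sum_{0\neq\beta\leq\nu}\binom\nu\beta\big(\partial^\beta\Bu\cdot\nabla\partial^{\nu-\beta}\phi,\ \partial^\nu\phi\big).
\end{equation}
For each $\beta$, fix an index $i$ such that $\partial^\beta=\partial_i\partial^{\beta'}$. By \eqref{structure},
\[
\partial^\beta\Bu\cdot\nabla\partial^{\nu-\beta}\phi
=\partial_\alpha\big(b_\alpha\partial^{\nu-\beta}\phi\big)\,\partial^\beta\phi
+\partial_\alpha\big(\partial^{\beta'}B^\alpha_{ij}\big)\,\partial_j\partial^{\nu-\beta}\phi .
\]
Thus the right-hand side of \eqref{Hs-1} is a finite sum of terms
\[
I=\int_\Omega(\partial_\alpha F)\,G\,\partial^\nu\phi\dd x,\qquad F=\sigma(\partial)\partial^\mu\phi,\quad G=\partial^\lambda\phi,
\]
with $\sigma\in\Sy$, $|\mu|=a$, $|\lambda|=s-a$ and $0\leq a\leq s-1$.

If $a=0$, we integrate by parts in $x_\alpha$ and apply Theorem \ref{thm-velocity} to $F$. This yields
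\begin{equation}\label{Hs-2}
|I|\leq C_sA_MXZ.
\end{equation}
If $1\leq a\leq s-1$, put
\[
\theta_1=\frac as,\qquad\theta_2=\frac{s-a-1}{s-1},\qquad\delta=1-\theta_1-\theta_2=\frac a{s(s-1)},\qquad r_a=2+\frac2\delta ,
\]
and define $q_1,q_2$ by $1/q_n=\theta_n/2+(1-\theta_n)/r_a$. Then
\[
\frac1{q_1}+\frac1{q_2}=\frac{1-\delta}2+\frac{1+\delta}{r_a}=\frac12 .
\]
We apply the Gagliardo--Nirenberg inequality \eqref{GN} to $\nabla'\phi$ and to $\nabla\phi$, and use the boundedness of $\sigma(\partial)$ on $L^{q_1}$:
\[
\|\partial_\alpha F\|_{q_1}\leq C_s\|\nabla\phi\|_{r_a}^{1-\theta_1}Z^{\theta_1},\qquad
\|G\|_{q_2}\leq C_s\|\nabla\phi\|_{r_a}^{1-\theta_2}X^{\theta_2}.
\]
H\"older's inequality, followed by Young's inequality with the exponents $2/\delta$, $2/\theta_1$ and $2/(1+\theta_2)$, gives for every $\kappa>0$
\begin{equation}\label{Hs-3}
|I|\leq C_s\|\nabla\phi\|_{r_a}^{1+\delta}Z^{\theta_1}X^{1+\theta_2}\leq\kappa Z^2+X^2+C_{s,\kappa}\|\nabla\phi\|_{r_a}^{r_a}.
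\end{equation}
Inserting \eqref{Hs-2} and \eqref{Hs-3} into \eqref{Hs-1}, with $\kappa$ small, we arrive at
\[
\frac{\mathrm d}{\mathrm dt}X^2\leq C_sA_M^2X^2+C_s\sum_{a=1}^{s-1}\|\nabla\phi\|_{r_a}^{r_a}.
\]
Since $s-1\geq d/2$, we have $\|\nabla\phi_0\|_{r_a}\leq C_s\|\phi_0\|_{H^s}$. Moreover, $r_a\leq2s^2$. Lemma \ref{lem-gradient}, Gronwall's lemma, \eqref{integral} and \eqref{basic} now give \eqref{Hs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-regular}]
By Lemma \ref{lem-Hs}, smooth solutions are global.

Next, let $\phi_1,\phi_2\in L^\infty(0,T;H^1\cap W^{1,p})$ be two weak solutions. Put $\psi=\phi_1-\phi_2$ and $\Bv=\widetilde{\Bm}(\partial)\psi$. Then
\[
\partial_t\psi+\Bu_1\cdot\nabla\psi-\Le\psi=-\psi\,\Bb\cdot\nabla\phi_2-\Bv\cdot\nabla\phi_2 .
\]
The velocities belong to $W^{1,p}\subset L^\infty$, so $\partial_t\psi\in L^\infty(0,T;H^{-1})$ and we may test with $\psi$. An integration by parts in $x'$ gives
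\[
\Big|\int_\Omega\psi^2\,\Bb\cdot\nabla\phi_2\dd x\Big|\leq C\|\phi_2\|_\infty\|\psi\|_2\|\nabla'\psi\|_2 .
\]
The embedding $H^1\subset L^{2p/(p-2)}$ and \eqref{gain} give
\[
\Big|\int_\Omega\psi\,\Bv\cdot\nabla\phi_2\dd x\Big|\leq C_p\|\nabla\phi_2\|_p\|\psi\|_2\big(\|\psi\|_2+\|\nabla'\psi\|_2\big).
\]
Absorbing $\|\nabla'\psi\|_2$ by the diffusion, we obtain
\begin{equation}\label{L2-stability}
\frac{\mathrm d}{\mathrm dt}\|\psi\|_2^2\leq C_p\big(1+\|\phi_2\|_{W^{1,p}}^2\big)\|\psi\|_2^2 .
\end{equation}
This proves uniqueness.

For existence, we mollify $\phi_0$. The corresponding smooth solutions are bounded in $L^\infty(0,T;H^1\cap W^{1,p})$ by \eqref{basic} and Lemma \ref{lem-gradient}. By \eqref{L2-stability}, they converge in $C([0,T];L^2)$ for every $T$. The limit is a weak solution, and it inherits \eqref{gradient} and \eqref{Hs} by weak lower semicontinuity.
\end{proof}

\section{Well-posedness for Bounded Data}

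We now assume that $\Bb=0$. For the Darcy law, this covers horizontal diffusion ($\varepsilon=0$) and its approximation by a small vertical diffusivity ($\varepsilon>0$).

\subsection{Existence, uniqueness and stability}

\begin{theorem}\label{thm-bounded}
Assume \eqref{assumption} and $\Bb=0$. For every $\phi_0\in Y$, problem \eqref{reduced} has a global weak solution, which is unique in the class of Definition \ref{def-weak}. It belongs to $C([0,\infty);L^2(\Omega))$ and satisfies \eqref{basic}. If $\phi_1,\phi_2$ are two solutions whose data have $Y$-norm at most $M$, with $M\geq1$, then $\psi=\phi_1-\phi_2$ satisfies
\begin{equation}\label{lipschitz}
\|\psi(t)\|_{H^{-1}}^2+\int_0^t\|\nabla'\psi\|_{H^{-1}}^2\dd\tau\leq e^{C\Gamma_M(t)}\|\psi(0)\|_{H^{-1}}^2,\quad\forall\,t\geq0.
\end{equation}
\end{theorem}

We prove the stability estimate in a form that also allows $\varepsilon$ to vary.

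\begin{lemma}[$H^{-1}$-estimate]\label{lem-stability}
Assume $\Bb=0$. Let $\phi_1,\phi_2$ be weak solutions on $[0,T]$ with parameters $\varepsilon_1,\varepsilon_2\in[0,1]$, both bounded in $Y$ by $M\geq1$. Then $\psi=\phi_1-\phi_2$ satisfies, for $0\leq t\leq T$,
\begin{equation}\label{stability}
\|\psi(t)\|_{H^{-1}}^2+\int_0^t\|\nabla'\psi\|_{H^{-1}}^2\dd\tau
\leq e^{C\Gamma_M(t)}\Big(\|\psi(0)\|_{H^{-1}}^2+4|\varepsilon_1-\varepsilon_2|M^2t\Big).
\end{equation}
\end{lemma}

\begin{proof}
With $\Bv=\Bm(\partial)\psi$, the difference solves
\[
\partial_t\psi-\mathcal L_{\varepsilon_1}\psi=-\nabla\cdot(\psi\Bu_1+\phi_2\Bv)+(\varepsilon_1-\varepsilon_2)\partial_d^2\phi_2 .
\]
Let $\chi=(1-\Delta)^{-1}\psi$, and set
\[
X=\|\chi\|_{H^1}=\|\psi\|_{H^{-1}},\qquad Z=\|\nabla'\chi\|_{H^1}=\|\nabla'\psi\|_{H^{-1}}.
\]
We have $\chi\in L^\infty(0,T;H^2)$ and $\partial_t\chi\in L^\infty(0,T;L^2)$. Hence $X^2$ is absolutely continuous and $\chi$ is an admissible test function. For almost every $t$,
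\begin{equation}\label{st-1}
\frac12\frac{\mathrm d}{\mathrm dt}X^2+Z^2\leq\int_\Omega\psi\,\Bu_1\cdot\nabla\chi\dd x+\int_\Omega\phi_2\,\Bv\cdot\nabla\chi\dd x+(\varepsilon_1-\varepsilon_2)(\phi_2,\partial_d^2\chi).
\end{equation}

Let $B^\alpha_{ij}$ be defined by \eqref{structure} with $\phi=\phi_1$. We claim that
\begin{equation}\label{st-2}
\int_\Omega\psi\,\Bu_1\cdot\nabla\chi\dd x=-\int_\Omega B^\alpha_{ij}\,\partial_\alpha(\partial_i\chi\,\partial_j\chi)\dd x .
\end{equation}
At a fixed time $t>0$, both $\Bu_1$ and $B^\alpha_{ij}$ are bounded, by Theorem \ref{thm-velocity}. Replace them by their mollifications $\overline{\Bu}$ and $\overline B{}^\alpha_{ij}$. Since $\Bb=0$, we have $\partial_i\overline u_j=\partial_\alpha\overline B{}^\alpha_{ij}$. The functions $\chi^2$ and $\partial_i\chi\,\partial_j\chi$ belong to $W^{1,1}$, and so
\[
\int_\Omega(\chi-\Delta\chi)\,\overline{\Bu}\cdot\nabla\chi\dd x
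=\frac12\int_\Omega\overline{\Bu}\cdot\nabla\big(\chi^2+|\nabla\chi|^2\big)\dd x
+\int_\Omega\big(\partial_\alpha\overline B{}^\alpha_{ij}\big)\partial_i\chi\,\partial_j\chi\dd x .
\]
The first integral on the right vanishes. We integrate by parts in the second and remove the mollification by dominated convergence. This proves \eqref{st-2}.

By \eqref{st-2} and Theorem \ref{thm-velocity}, the first term on the right of \eqref{st-1} is at most $CA_MXZ$. Since $\Bm=\widetilde{\Bm}$, estimate \eqref{gain} gives $\|\Bv\|_2\leq C(X+Z)$, so the second term is at most $CMX(X+Z)$. The third is at most $2|\varepsilon_1-\varepsilon_2|M^2$, because $\|\partial_d^2\chi\|_2\leq\|\psi\|_2\leq2M$. As $A_M\geq M\geq1$, Young's inequality yields
\[
\frac{\mathrm d}{\mathrm dt}X^2+Z^2\leq CA_M^2X^2+4|\varepsilon_1-\varepsilon_2|M^2 .
\]
The coefficient is integrable down to $t=0$ by \eqref{integral}, and \eqref{stability} follows from Gronwall's lemma.
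\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
Uniqueness follows from Lemma \ref{lem-stability} with $\varepsilon_1=\varepsilon_2$.

Let $\phi^n$ be the global smooth solutions whose data are mollifications of $\phi_0$. They are bounded in $Y$ by $\|\phi_0\|_Y$. By \eqref{stability} and \eqref{gain}, $\phi^n$ converges in $C([0,T];H^{-1})$ and $\Bu^n$ converges strongly in $L^2(0,T;L^2)$. Since $\phi^n$ also converges weakly in $L^2(0,T;L^2)$, we can pass to the limit in $\Bu^n\phi^n$. The limit $\phi$ is a weak solution with $\|\phi(t)\|_q\leq\|\phi_0\|_q$ for $q=2,\infty$. Lemma \ref{lem-stability} then gives \eqref{lipschitz}.

It remains to prove the energy equality. The bounds \eqref{basic} for $\phi^n$ show that $\nabla'\phi$ and $\sqrt\varepsilon\,\partial_d\phi$ belong to $L^2(0,T;L^2)$. By \eqref{gain}, $\Bu\in L^2(0,T;H^1)$. The spatial mollification $\phi_\delta$ satisfies
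\[
\partial_t\phi_\delta+\Bu\cdot\nabla\phi_\delta-\Le\phi_\delta=R_\delta:=\Bu\cdot\nabla\phi_\delta-\nabla\cdot(\Bu\phi)_\delta ,
\]
and $R_\delta\to0$ in $L^1(\Omega\times(0,T))$ by \eqref{commutator} and dominated convergence. We multiply by $\phi_\delta$, which is bounded uniformly in $\delta$, integrate, and let $\delta\to0$. This gives the equality in \eqref{basic} for every $t$. In particular, $\|\phi(t)\|_2$ is continuous, so the weakly continuous function $\phi$ is strongly continuous in $L^2$.
\end{proof}

\begin{remark}
Let $K=I$, $\Bg=\Be_d$ and $\varepsilon=0$. Theorem \ref{thm-bounded} also applies to a horizontally periodic layer $\{-H<x_d<0\}$ with impermeable walls. Indeed, the odd extension of a bounded weak solution in the layer is a weak solution on a torus of height $2H$. Conversely, the periodic solution with odd data remains odd by uniqueness, and $u_d\in L^2(0,T;H^1)$ is then odd and vanishes on the walls. In particular, two fluids separated by an arbitrary interface, stable or not, have a unique evolution.
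\end{remark}

\subsection{The limit of vanishing vertical diffusivity}

\begin{corollary}\label{cor-limit}
Assume \eqref{assumption} and $\Bb=0$. Let $\phi_0\in Y$ and $M=\max\{1,\|\phi_0\|_Y\}$, and denote by $\phi^\varepsilon$ the solution with parameter $\varepsilon\in[0,1]$. Then, for every $t>0$,
\begin{equation}\label{rate}
\|\phi^\varepsilon(t)-\phi^0(t)\|_{H^{-1}}\leq2Me^{C\Gamma_M(t)}\sqrt{\varepsilon t}.
\end{equation}
Moreover, as $\varepsilon\to0$,
\[
\|\phi^\varepsilon(t)-\phi^0(t)\|_2^2+\int_0^t\big(\|\nabla'(\phi^\varepsilon-\phi^0)\|_2^2+\varepsilon\|\partial_d\phi^\varepsilon\|_2^2\big)\dd\tau\to0 .
\]
\end{corollary}

\begin{proof}
Estimate \eqref{rate} is a case of \eqref{stability}. Together with \eqref{basic}, it shows that $(\phi^\varepsilon(t),\sqrt2\,\nabla'\phi^\varepsilon)$ converges weakly to $(\phi^0(t),\sqrt2\,\nabla'\phi^0)$ in $L^2(\Omega)\times L^2(\Omega\times(0,t))$. By the energy equality, the squared norms of these pairs are $\|\phi_0\|_2^2-2\varepsilon\int_0^t\|\partial_d\phi^\varepsilon\|_2^2\dd\tau$ and $\|\phi_0\|_2^2$. Weak lower semicontinuity forces the subtracted term to tend to zero. The norms therefore converge, and the convergence is strong.
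\end{proof}

\begin{remark}
The power of $\varepsilon$ in \eqref{rate} cannot be improved. On $(\R/2\pi\mathbb Z)^d$, take $\phi_0=\cos(Nx_d)$ and $\varepsilon=N^{-2}$. Then $\phi^\varepsilon(t)=e^{-t}\phi_0$ and $\phi^0(t)=\phi_0$, while $\|\phi_0\|_{H^{-1}}$ is comparable to $\sqrt\varepsilon$.
\end{remark}

\section{Necessity of the Hypotheses}

\subsection{The rank of the diffusion tensor}
Given $K$ and $\Bg$, we call $D$ \emph{regularizing} if, on every torus $\R^d/\mathbb L$, every smooth datum generates a global smooth solution of \eqref{model}. The following result is taken from the preprint \cite[Theorem 1.1]{Zheng}. It is used only in this subsection.

\begin{theorem}[Zheng]\label{thm-zheng}
There exist $T>0$ and a smooth solution $(\boldsymbol U,\Pi,\rho)$ of
\[
\boldsymbol U=-\nabla\Pi-2\pi\rho\,\Be_2,\qquad\nabla\cdot\boldsymbol U=0,\qquad\partial_t\rho+\boldsymbol U\cdot\nabla\rho=0
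\]
on $(\R/2\pi\mathbb Z)^2\times[0,T)$, with $\rho$ of mean zero, such that $\partial_2\rho(0,t)\to\infty$ as $t\uparrow T$.
\end{theorem}

\begin{corollary}\label{cor-class}
If $\rank D\geq d-1$, then $D$ is regularizing. If $\rank D\leq d-2$ and $K\Bg\notin\ran D$, it is not. Consequently:
\begin{enumerate}
\item for $d=2$, the tensor $D$ is regularizing if and only if $D\neq0$;
\item for $d=3$, a tensor $D$ that is not a positive multiple of $K\Bg\otimes K\Bg$ is regularizing if and only if $\rank D\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{thm-regular}. In the second, $\ker D$ has dimension at least two, and the functional $k\mapsto k\cdot K\Bg$ does not vanish identically on it. Hence there are $k^{(1)},k^{(2)}\in\ker D$, orthonormal for the inner product defined by $K$, such that
\[
k^{(1)}\cdot K\Bg=0,\qquad k^{(2)}\cdot K\Bg=2\pi\gamma\quad\text{with }\gamma>0.
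\]
Put $y(x)=(k^{(1)}\cdot x,\,k^{(2)}\cdot x)$, and define
\[
\phi(x,t)=\rho(y(x),\gamma t),\qquad P(x,t)=\gamma\,\Pi(y(x),\gamma t),\qquad\Bu=-K(\nabla P+\phi\Bg).
\]
Then $D\nabla\phi=0$, and $k^{(n)}\cdot\Bu=\gamma U_n(y(x),\gamma t)$ for $n=1,2$. It follows that $(\Bu,P,\phi)$ solves \eqref{model}. Complete $k^{(1)},k^{(2)}$ to a basis of $\R^d$. The solution is periodic with respect to the lattice $\{x:\ k^{(n)}\cdot x\in2\pi\mathbb Z,\ 1\leq n\leq d\}$, and its gradient blows up at the time $T/\gamma$. Since smooth solutions are unique, $D$ is not regularizing.
\end{proof}

\subsection{The direction of degeneracy}
If $\Bb\neq0$, fine layering in the variable $x_d$ produces a mean flux of order one. This rules out the stability estimate of Theorem \ref{thm-bounded}, even in comparison with the zero solution.

\begin{proposition}\label{prop-direction}
Assume \eqref{assumption} with $\Omega=\R^d$, $\varepsilon=0$ and $\Bb\neq0$. There is no constant $L$ such that
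\begin{equation}\label{false}
\sup_{0\leq t\leq1}\|\phi(t)\|_{H^{-1}}^2+\int_0^1\|\nabla'\phi\|_{H^{-1}}^2\dd t\leq L\|\phi_0\|_{H^{-1}}^2
\end{equation}
for all smooth solutions with $\phi_0\in C_c^\infty(\R^d)$ and $\|\phi_0\|_Y\leq1$.
\end{proposition}

\begin{proof}
Suppose that \eqref{false} holds. Fix $h\in C_c^\infty(\R^d)$ with $0<\|h\|_Y\leq1$, and let $\phi^N$ be the solution with datum $\phi_0^N=h\cos(Nx_d)$. In this proof, constants may depend on $h$ and $L$. We have $\|\phi_0^N\|_{H^{-1}}\leq C/N$. By \eqref{false} and \eqref{gain}, $\phi^N\to0$ in distributions on $\R^d\times(0,1)$, and $\Bv^N=\widetilde{\Bm}(\partial)\phi^N$ satisfies
\begin{equation}\label{vN}
\|\Bv^N\|_{L^2(0,1;L^2)}\leq C/N .
\end{equation}
The equation therefore gives
\[
\Bb\cdot\nabla(\phi^N)^2=\Delta'\phi^N-\partial_t\phi^N-\nabla\cdot(\Bv^N\phi^N)\to0
\]
in distributions. Every weak-$*$ limit point of $(\phi^N)^2$ in $L^\infty$ is thus invariant under translations along $\Bb$. It is also integrable, so it vanishes. Hence $\phi^N\to0$ in $L^2(\operatorname{supp}h\times(0,1))$.

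On the other hand, $\Delta'\phi_0^N$ and $\Bb\cdot\nabla\phi_0^N$ are bounded in $L^2$ uniformly in $N$. Consequently,
\[
\Big|\frac{\mathrm d}{\mathrm dt}(\phi^N,\phi_0^N)\Big|
=\Big|(\phi^N,\Delta'\phi_0^N)+\int_{\R^d}\phi^N(\Bb\phi^N+\Bv^N)\cdot\nabla\phi_0^N\dd x\Big|\leq C+CN\|\Bv^N\|_2 .
\]
By \eqref{vN}, $(\phi^N(t),\phi_0^N)\geq\|\phi_0^N\|_2^2-C\sqrt t$ for $t\leq1$. Since $\|\phi_0^N\|_2^2\to\frac12\|h\|_2^2$, the left-hand side stays above a positive constant on a time interval independent of $N$, for all large $N$. This contradicts the local convergence to zero.
\end{proof}

\section{Conclusion}

Diffusion along a hyperplane is enough to prevent singularities in Darcy--Boussinesq convection, whatever the dimension, the size of the data and the orientation of the hyperplane. When the hyperplane is horizontal, it also removes the non-uniqueness of bounded solutions, and the model is the strong limit of the fully diffusive one. Both results come from the $L^\infty$-bound of Theorem \ref{thm-velocity}, whose proof uses only the smoothness, homogeneity and evenness of the symbol.

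We have not decided the remaining three-dimensional case $D=\kappa\,K\Bg\otimes K\Bg$ with $\kappa>0$. An identity of the type \eqref{structure} still holds there. However, the symbols appearing in it are not constant on the plane $\ker D$, so the kernel estimates of the Appendix do not apply. It would also be interesting to know whether bounded solutions are unique when $\Bb\neq0$, since Proposition \ref{prop-direction} excludes only the stability estimate. Heterogeneous permeability and concentration-dependent viscosity are further natural extensions.

\appendix

\section{Multiplier estimates and classical inequalities}

The first lemma is where the evenness of the symbols enters.

\begin{lemma}\label{lem-division}
For every $\sigma\in\Sy$ there exist $\sigma_{j\alpha}\in\Sy$ such that
\begin{equation}\label{division}
k_j\widetilde\sigma(k)=\xi_\alpha\sigma_{j\alpha}(k),\qquad j=1,\dots,d.
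\end{equation}
\end{lemma}

\begin{proof}
For $j<d$, take $\sigma_{j\alpha}=\delta_{j\alpha}\widetilde\sigma$. For $j=d$, note that evenness and homogeneity give $\sigma(\xi,\eta)=\sigma(\xi/\eta,1)$ for $\eta\neq0$ of either sign. Therefore
\[
\eta\,\widetilde\sigma(k)=\xi_\alpha\int_0^1(\partial_\alpha\sigma)(r\xi/\eta,1)\dd r,\qquad\eta\neq0.
\]
Choose $\omega\in\Sy$ with $\omega=1$ for $|\xi|\leq|\eta|/2$ and $\omega=0$ for $|\xi|\geq|\eta|$. The functions
\[
\sigma_{d\alpha}(k)=\omega(k)\int_0^1(\partial_\alpha\sigma)(r\xi/\eta,1)\dd r+(1-\omega(k))\frac{\xi_\alpha\eta}{|\xi|^2}\,\widetilde\sigma(k)
\]
belong to $\Sy$ and satisfy \eqref{division}.
\end{proof}

\begin{lemma}\label{lem-kernel}
Let $\sigma\in\Sy$, $\varepsilon\in[0,1]$ and $0<t\leq1$. Then
\begin{align}
\|\nabla'e^{t\Le}\sigma(\partial)f\|_Z&\leq C_\sigma t^{-1/2}\|f\|_Z,\qquad Z=L^2\text{ or }Y,\label{kernel1}\\
\|e^{t\Le}\sigma(\partial)f\|_Y&\leq C_\sigma\big(1+\log(1/t)\big)\|f\|_Y .\label{kernel2}
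\end{align}
\end{lemma}

\begin{proof}
The bounds in $L^2$ follow from Plancherel's theorem, so we estimate the $L^\infty$-norms. Functions on a torus are regarded as periodic functions on $\R^d$. Since $e^{\varepsilon t\partial_d^2}$ is a contraction on $L^\infty$, we may take $\varepsilon=0$. The Gaussian kernel in $x'$ gives
\begin{equation}\label{gauss}
\|(\nabla')^ne^{t\Delta'}f\|_\infty\leq Ct^{-n/2}\|f\|_\infty,\qquad n=0,1,2.
\end{equation}
This handles the constant $\sigma(\Be_d)$, and it remains to treat $\widetilde\sigma$.

Choose $\vartheta\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_{l\in\mathbb Z}\vartheta(2^{-l}k)=1$ for $k\neq0$. Let $T_l$ be the multiplier with symbol $(\vartheta\widetilde\sigma)(2^{-l}k)$, so that $\widetilde\sigma(\partial)f=\sum_lT_lf$ in $L^2$. For any $h\in C_c^\infty(\R^d)$, the symbol $h(2^{-l}k)$ acts by convolution with a function whose $L^1(\R^d)$-norm does not depend on $l$. Hence
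\[
\|T_lf\|_\infty\leq C_\sigma\|f\|_\infty,\qquad\|\nabla'T_lf\|_\infty\leq C_\sigma2^l\|f\|_\infty .
\]
Moreover, \eqref{division} gives $\vartheta\widetilde\sigma=\xi_\alpha h_\alpha$ with $h_\alpha=\vartheta\,k_j\sigma_{j\alpha}/|k|^2\in C_c^\infty(\R^d)$. Thus $T_l=2^{-l}\partial_\alpha T_{l,\alpha}$, where the multipliers $T_{l,\alpha}$ are bounded on $L^\infty$ uniformly in $l$. Combining these facts with \eqref{gauss}, we obtain
\begin{align*}
\|\nabla'e^{t\Delta'}T_lf\|_\infty&\leq C_\sigma\min\{2^l,\,2^{-l}t^{-1}\}\|f\|_\infty,\\
\|e^{t\Delta'}T_lf\|_\infty&\leq C_\sigma\min\{1,\,2^{-l}t^{-1/2}\}\|f\|_\infty .
\end{align*}
Summing the first line over $l\in\mathbb Z$ gives \eqref{kernel1}. The sum of the second line over $l\geq0$ is at most $C_\sigma(1+\log(1/t))\|f\|_\infty$. Finally, $\sum_{l<0}T_lf$ has its spectrum in a fixed ball, so its $L^\infty$-norm is at most $C_\sigma\|f\|_2$. This proves \eqref{kernel2}.
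\end{proof}

We close with the two classical inequalities used above. The first is the Gagliardo--Nirenberg inequality \cite{Nirenberg}. For integers $0\leq a<n$ and $2\leq r<\infty$, and for $f\in H^\infty(\Omega)$ (of mean zero on the torus),
\begin{equation}\label{GN}
\|\nabla^af\|_q\leq C_{n,r}\|f\|_r^{1-a/n}\|\nabla^nf\|_2^{a/n},\qquad\frac1q=\frac a{2n}+\frac{1-a/n}r .
\end{equation}
The second is the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, in its global form. If $\Bu\in H^1(\Omega)$ is divergence free, $f\in L^2(\Omega)$, and the subscript $\delta$ denotes a standard mollification, then $R_\delta=\Bu\cdot\nabla f_\delta-\nabla\cdot(\Bu f)_\delta$ satisfies
\begin{equation}\label{commutator}
\|R_\delta\|_1\leq C\|\nabla\Bu\|_2\|f\|_2,\qquad\lim_{\delta\to0}\|R_\delta\|_1=0 .
\end{equation}

\end{document}
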